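# The Fermi-polaron in two dimensions: Energy and effective mass to all orders at strong binding

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider an impurity that forms a tight dimer with one atom of an ideal two-dimensional Fermi gas, for equal masses and a zero-range interaction. We prove that the energy, the effective mass and the residue of the dressed dimer have asymptotic expansions to all orders in $1/\ell$, where $\ell=\ln(1/k_F^2a_{ad}^2)$ and $a_{ad}$ is the atom-dimer scattering length. Every coefficient is that of a point particle of mass $2m$ which repels the gas. In particular $m^*=2m\,[1+3/(2\ell^2)+\dots]$, so the molecular mass is approached from above.

## I. Introduction

Strongly imbalanced atomic gases realize the problem of one impurity in a Fermi sea [1], and they have also been prepared in two dimensions (2D) [2]. There any attraction binds a dimer, with binding energy $\epsilon_b$. When $\epsilon_b$ is much larger than the Fermi energy $\epsilon_F$, the object dressed by the gas is this dimer.

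The parameters of interest are (i) the energy $E$ and (ii) the effective mass $m^*$. Klawunn and Recati [3] included the bound state in the Bethe-Goldstone equation and obtained $E\approx-2\epsilon_F/\ln(1+2\epsilon_F/\epsilon_b)$, together with a formula for $m^*$. At strong binding their expressions give $E=-\epsilon_b-\epsilon_F+O(\epsilon_F^2/\epsilon_b)$ and $m^*\simeq2m(1-2\epsilon_F/\epsilon_b)$. Later variational [4] and Monte-Carlo [5] calculations are more accurate, and the ansatz of Ref. [4] contains the first logarithmic correction to the energy. Formal expansions show that in three dimensions the dimer acts as a point particle in the lowest orders [6]. For point particles in 2D, formal expansions in the inverse logarithm are known through third order [7].

Less has been proved. Griesemer and Linden showed that the polaron and molecule energies are upper bounds [8]. Mitrouskas obtained the weak-coupling energy for impurities heavier than $1.225\,m$ [9]. For equal masses, Goto proved the lower bound $-\sqrt N\epsilon_b$ for $N$ fermions in vacuum [10].

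Here we determine the strong-binding limit to all logarithmic orders, with controlled errors and no restriction on the number of particle-hole pairs. The lowest orders are

$$
E=-\epsilon_b-\epsilon_F+\frac{3\epsilon_F}{2}\Big[\frac1\ell-\frac{1-\ln(16/9)}{\ell^2}+O(\ell^{-3})\Big],\qquad
\frac{m^*}{2m}=1+\frac{3}{2\ell^2}+O(\ell^{-3}).\tag{1}
$$

These terms agree with formal perturbation theory for a point-like dimer. What is new is the proof that this description holds for the composite dimer at every order, for the mass and the residue as well as for the energy.

Section II gives the formalism and the results. Section III replaces the dimer by a point particle, and Sec. IV expands the resulting problem.

## II. The dressed dimer in 2D

We set $\hbar=2m=\epsilon_b=1$ and write $\mu=\epsilon_F=k_F^2$, $\varepsilon_k=k^2-\mu$ and $\int_k=\int d^2k/(2\pi)^2$. We work directly in the infinite plane, in the Fock space of particles and holes over the Fermi sea $\Omega$. Their energy is $H_f\ge0$ and their momentum is $P_f$. At total momentum $P$ the impurity has momentum $p=P-P_f$ [11].

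Let $c[f]=\int_kf(k)c_k$ and $c^\dagger[f]=\int_kf(k)c_k^\dagger$. Then $\|c[f]\|=\|f\|_2$ and

$$
c_kF(H_f,p)=F(H_f+\varepsilon_k,p-k)\,c_k .\tag{2}
$$

The Hamiltonian is $H_f+p^2-g_0\,c^\dagger[1]c[1]$, with $1/g_0=\int_k(2k^2+1)^{-1}$ and a momentum cutoff that is sent to infinity. Put $R=(H_f+p^2+\omega)^{-1}$ and $J=\sqrt{8\pi}\,Rc^\dagger[1]$. The resolvent is

$$
(H+\omega)^{-1}=R+JA^{-1}J^\dagger,\tag{3}
$$

where $A=8\pi(1/g_0-c[1]Rc^\dagger[1])$. Write $\omega=1+\mu+\nu$, $T=H_f+p^2/2$ and $S=T+\nu$. Normal ordering removes the cutoff and gives

$$
A=K+X,\qquad K=\ln(1+S),\qquad
X=\int_k\int_qc_q^\dagger\frac{8\pi}{H_f+k^2+q^2+(p-k-q)^2+1+\nu-\mu}\,c_k .\tag{4}
$$

In $A$ the variable $p$ is the momentum of the dimer, and $X$ describes the exchange of its fermion with the gas.

This is the standard zero-range construction (see Ref. [8] for a box), and we take Eqs. (3) and (4) as the definition of $H$. We fix $\nu=C_0\mu$ with a large constant $C_0$, for which $A$ is shown below to be positive. The energy $E$ is the bottom of the spectrum of $H$, minimized over $P$, with atoms counted from the chemical potential.

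The length $a_{ad}$ is defined by the three-body problem in Eq. (16). Its numerical value, which the proofs do not use, is $1.26\,a$ with $\epsilon_b=1/ma^2$ [12].

Our result for the energy is the following. *There are real numbers $e_n$ such that, for every $N$ and $\ell\to\infty$,*

$$
E=-\epsilon_b-\epsilon_F+\epsilon_F\sum_{n=1}^N\frac{e_n}{\ell^n}+O\Big(\frac{\epsilon_F}{\ell^{N+1}}\Big).\tag{5}
$$

### A. Effective mass

A soft particle-hole pair carries momentum at no cost in energy. The mass must therefore be read from the propagator rather than from the bottom of the spectrum. Let $\Phi_P\propto\int_{k>k_F}[2(k-P/2)^2+1]^{-1}c_k^\dagger\Omega$ be the normalized state of a bare dimer on top of the sea, and let

$$
\mathcal D(P,z)=\langle\Phi_P,(H-E+z)^{-1}\Phi_P\rangle .
$$

*There are real numbers $Z_n,\rho_n$ with the following property. For every $N$ and $M$, uniformly for $z\ge\mu\ell^{-M}$ and $\tau=z+P^2/2\le\mu$,*

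$$
\mathcal D(P,z)=\frac{Z}{z+P^2/2m^*}\Big[1+O\big(\ell^{-N-1}+\ell^{-1}\sqrt{\tau/\mu}\,\big)\Big],\tag{6}
$$

$$
Z=1+\sum_{n=2}^N\frac{Z_n}{\ell^n},\qquad \frac{2m}{m^*}=1+\sum_{n=2}^N\frac{\rho_n}{\ell^n}.
$$

Since $M$ is arbitrary, Eq. (6) determines every coefficient uniquely. The first ones are

$$
e_1=\tfrac32,\qquad e_2=-\tfrac32\big(1-\ln\tfrac{16}9\big),\qquad Z_2=-\tfrac94\ln3,\qquad\rho_2=-\tfrac32 .\tag{7}
$$

## III. Reduction to a point-like dimer

We compare $A$ with a structureless particle of mass $2m$,

$$
B=T+\lambda c^\dagger c,\qquad c=c[1_{k^2\le\Lambda}],\qquad\Lambda=\Gamma\mu,\qquad\lambda=\frac{6\pi}{\ell-\ln\Gamma}.
$$

For $\ell^{12}\le\Gamma\le\mu^{-3/4}$ we shall prove

$$
\|A^{-1}-(B+\nu)^{-1}\|\le C\delta/\mu,\qquad\delta=\ell\,\Gamma^{-1/6}.\tag{8}
$$

Throughout, $\mu$ is small and the constants do not depend on $\mu$, $\Gamma$ or $P$.

### A. The exchange term

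We use three elementary bounds:

$$
\begin{gathered}
\|c[f]S^{-1/2}\|^2\le C\int_k\frac{|f|^2}{k^2+\mu},\qquad
\|K^{-1/2}c^\dagger[f]\|^2\le C\int_k|f|^2\Big(1+\frac1{k^2+\mu}\Big),\\
\|c[f]\,1(H_f\le\sigma)\|^2\le C\|f\|_\infty^2(\sigma+\mu).
\end{gathered}\tag{9}
$$

The first follows from $\|c[f]\|=\|f\|_2$ for $k^2\le2\mu$ and from the Schwarz inequality for the other modes. The second then follows from $K^{-1}\le C(1+S^{-1})$. In the third, only the modes $k^2\le\sigma+\mu$ act.

Let $\mathbb E_t$ be the average over $u\in\mathbb R^2$ with weight $e^{-u^2/4t}/4\pi t$. Then

$$
X=8\pi\int_0^\infty dt\,e^{-t}\,\mathbb E_t\,c^\dagger[g]\,U\,c[g],\qquad g=e^{-tk^2-iu\cdot k},\quad U=e^{-t(H_f+\nu-\mu)+iu\cdot p}.\tag{10}
$$

Split a vector $\xi$ into parts $\xi_j$ with $H_f+\mu\in[\sigma_j,2\sigma_j)$, where $\sigma_j=2^j\mu$. Equations (2) and (9) give

$$
|\langle\xi,X\xi\rangle|\le C\int_0^\infty dt\,e^{-t\mu}\sup_{|f|\le1}\|c[f]e^{-tH_f/2}\xi\|^2\le C\sum_{i,j}\frac{\sqrt{\sigma_i\sigma_j}}{\sigma_i+\sigma_j}\|\xi_i\|\|\xi_j\|\le C\|\xi\|^2.\tag{11}
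$$

Thus $X$ is bounded.

We also need to show that $X$ cannot overcome the kinetic term. As in Refs. [13], we isolate its negative part in a Gaussian representation. With $f=e^{-tk^2/2}$,

$$
A=\ln(1+\nu)+\int_0^\infty\frac{dt}t\,e^{-t(1+\nu)}\big[1-e^{-tT}+e^{-tH_f/2}X_te^{-tH_f/2}\big],\tag{12}
$$

$$
X_t=8\pi t\int_k\int_qf(q)f(k)\,c_q^\dagger e^{-t(p-k-q)^2}c_k .
$$

We claim that

$$
X_t\ge-0.995\,\big(e^{tH_f}-e^{-tp^2/2}\big)-Ct\mu .\tag{13}
$$

Since $\|X_t\|\le2$, it suffices to treat $t\mu$ below a small constant.

Define
$$
C_+=c[f\cos(u\cdot k/2)],\quad C_-=-i\,c[f\sin(u\cdot k/2)],\quad \xi_+=\cos(u\cdot p/2)\,\xi,\quad \xi_-=i\sin(u\cdot p/2)\,\xi,
$$
and $v_{ab}=C_a\xi_b$. Equation (2) gives

$$
\begin{aligned}
\langle\xi,X_t\xi\rangle/8\pi t&=\mathbb E_t\big[\|v_{++}+v_{--}\|^2-\|v_{-+}+v_{+-}\|^2\big],\\
0\le\|e^{-tp^2/2}c[f]\xi\|^2&=\mathbb E_t\big[\|v_{++}-v_{--}\|^2-\|v_{-+}-v_{+-}\|^2\big].
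\end{aligned}
$$

Subtract half of the second line from the first. Drop the square $\frac12\|v_{++}+3v_{--}\|^2$ and use $3xy\le4x^2+\frac9{16}y^2$. The result is

$$
-\langle\xi,X_t\xi\rangle\le8\pi t\,\mathbb E_t\Big[\tfrac92\big(\|v_{-+}\|^2+\|v_{--}\|^2\big)+\tfrac{17}{16}\|v_{+-}\|^2\Big].\tag{14}
$$

The first term equals $9\pi t\,\mathbb E_t\|c[f(e^{-iu\cdot k}-1)]\xi\|^2$. This average is the expectation of a positive one-body operator $O$ with kernel

$$
f(k)f(q)\big[e^{-t(k-q)^2}-e^{-tk^2}-e^{-tq^2}+1\big].
$$

In angular momentum $j$, the trace of $(e^{tk^2}-1)^{-1/2}O(e^{tk^2}-1)^{-1/2}$ is $\vartheta_j/4\pi t$, where

$$
\vartheta_j=\int_0^\infty\frac{e^{-x}\,dx}{e^x-1}\big[e^{-2x}I_j(2x)+\delta_{j0}(1-2e^{-x})\big]
$$

and $I_j$ is a modified Bessel function. Expanding the denominator gives

$$
\vartheta_0=\frac16+\sum_{n\ge4}\Big(\frac1{\sqrt{n^2-4}}-\frac1n\Big)<0.27,
$$

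$$
\vartheta_{j\ne0}\le\vartheta_1=\frac12\sum_{n\ge4}\Big(\frac n{\sqrt{n^2-4}}-1\Big)\le\sum_{n\ge4}\Big(\frac1{n^2}+\frac4{n^4}\Big)<0.314 .
$$

Hence $9\pi t\,O\le0.7065\,(e^{tk^2}-1)$.

Now fix a large $\kappa$ and separate the modes $k^2\le\kappa\mu$ by the Schwarz inequality. This costs a factor arbitrarily close to one and a term $Ct\mu$. The other modes satisfy $e^{tk^2}-1\le\frac\kappa{\kappa-1}e^{t\mu}(e^{t\varepsilon_k}-1)$, and their sum $\int_k(e^{t\varepsilon_k}-1)c_k^\dagger c_k$ is at most $e^{tH_f}-1$. The first term of Eq. (14) is therefore bounded by the expectation of $0.71(e^{tH_f}-1)+Ct\mu$.

For the second term, Eq. (2) gives

$$
\|C_+e^{-tH_f/4}\|^2\le\frac{e^{t\mu/2}}{12\pi t}\big(1+e^{-u^2/6t}\big).
$$

After averaging, this term is bounded by the expectation of $e^{t\mu/2}\,b\,e^{tH_f/2}$, where

$$
b=\tfrac{17}{48}\big[1-e^{-tp^2}+\tfrac35(1-e^{-3tp^2/5})\big]\le\min\big\{\tfrac{17}{30},\ 0.964\,(1-e^{-tp^2/2})\big\}.
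$$

Since $e^{tH_f/2}\le1+\frac12(e^{tH_f}-1)$, it is at most $0.97(1-e^{-tp^2/2})+0.285(e^{tH_f}-1)$. Adding the two terms proves Eq. (13).

The bracket in Eq. (12) is thus at least $0.005(1-e^{-tT})-Ct\mu$. For $C_0$ large enough we obtain

$$
A\ge K/C .\tag{15}
$$

### B. Atom-dimer scattering

In vacuum, at threshold and with one extra atom, $A$ reduces to the Skorniakov-Ter-Martirosian operator $w+V$ [12,14]. Here

$$
w=\ln\big(1+\tfrac32k^2\big),\qquad V(k,q)=\frac{8\pi}{1+k^2+q^2+(k+q)^2}.
$$

The operator $V$ is bounded on $L^2$ by Hilbert's inequality. On radial functions it acts through the kernel

$$
V_0=8\pi\int_0^\infty dt\,e^{-t(1+2k^2+2q^2)}I_0(2tkq)=\frac{8\pi}{\sqrt{(1+2k^2+2q^2)^2-4k^2q^2}}.
$$

The power series of $I_0$ shows that $V_0$ is positive semidefinite. So is its Schur complement $\tilde V=V_0-8\pi f_0(k)f_0(q)$, where $f_0=1/(1+2k^2)$. This kernel vanishes when either momentum does, and

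$$
|\tilde V(k,q)|\le C\,\frac{\min(k^2,1)\min(q^2,1)}{1+k^2+q^2}.
$$

Therefore $w^{-1/2}\tilde Vw^{-1/2}$ is bounded and non-negative, and $w^{-1/2}\tilde V(f_0/w)\in L^2$. It follows that

$$
(w+\tilde V)\phi=f_0
$$

has a unique radial solution with $w^{1/2}(\phi-f_0/w)\in L^2$. The bound on $\tilde V$ then gives $w\phi\in L^2$, and $w\phi=1+O(k^2)$ at small $k$.

Split $\phi=\phi_<+\phi_>$ at $k^2=\Lambda$. Since $\phi=2/(3k^2)+O(1)$, we have $\|\phi_>\|_2\le C\Lambda^{-1/2}$ and

$$
\frac1{8\pi}+\int_kf_0\phi_>=\frac1{6\pi}\ln\frac1{\Lambda a_{ad}^2}+O(\Lambda)=\frac1\lambda+O(\Lambda).\tag{16}
$$

This defines $a_{ad}$. Up to $O(\Lambda)$, the left side is the inverse of the coupling that remains when the momenta above the cutoff are eliminated. That coupling gives the inverse amplitude $[\ln(1/k^2a_{ad}^2)+i\pi]/6\pi$, so $a_{ad}$ is the usual scattering length.

From Eq. (16) and the equation for $\phi$, the function

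$$
r=8\pi f_0-\lambda1_{k^2\le\Lambda}-\lambda(w+V)\phi_>=\lambda\big[(w+\tilde V)\phi_<-1_{k^2\le\Lambda}\big]+O(\Lambda)f_0\tag{17}
$$

satisfies $|r|\le C\Lambda/(1+k^2)$.

### C. Comparison of the resolvents

Take $\|\eta\|=1$ and set $\xi=(B+\nu)^{-1}\eta$ and $\chi=c\xi$. Then $\|S^{1/2}\xi\|\le\nu^{-1/2}$. We first show that $\chi$ lives at low energy:

$$
\|(S/\nu)^{1/4}\chi\|\le C\mu^{-1/2}.\tag{18}
$$

By Eq. (2), the values of $S$ before and after $c_k$ acts obey $S_{\rm out}\le3S_{\rm in}$ and $S_{\rm in}\le2S_{\rm out}+2k^2$. Let $\Pi_j$ project on $S\in[s_j,2s_j)$, where $s_j=2^j\nu$. Summing the third bound of Eq. (9) over $j$ gives $\|S^{1/4}cS^{-1}\|\le C\nu^{-1/4}$.

Normal ordering gives $cS^{-1}c^\dagger=D_0-Y$. Here $D_0\ge0$ commutes with $S$, and

$$
Y=\int_0^\infty dt\,e^{-t(\nu-2\mu)}\,\mathbb E_{t/2}\,c^\dagger[g1_{k^2\le\Lambda}]\,e^{-tH_f+iu\cdot p}\,c[g1_{k^2\le\Lambda}].
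$$

The operator $Y$ is bounded, as in Eq. (11). In $\Pi_iY\Pi_j$ with $j-i$ large, only annihilated momenta with $k^2\ge s_j/4$ contribute. This block has norm at most $C\sqrt{s_is_j}\int dt\,e^{-ts_j/4}$. Hence $\|\Pi_iY\Pi_j\|\le C2^{-|i-j|/2}$ for all $i,j$, and $S^{1/4}YS^{-1/4}$ is bounded.

Since $\lambda=O(1/\ell)$, the equation $(1+\lambda D_0-\lambda Y)\chi=cS^{-1}\eta$ can be solved by iteration in $\lambda Y$ in the weighted norm. This proves Eq. (18).

Put $\beta=\Gamma^{-1/6}$ and $\Lambda_1=\beta^2\Lambda=\mu\beta^{-4}$, and note that $\sqrt\Lambda\le\beta$. Let $\eta_0$ and $\chi_0$ be the parts of $\eta$ and $\chi$ with $S\le\Lambda_1$. Our approximation to $A^{-1}\eta$ is

$$
\tilde\xi=\xi_0-\lambda c^\dagger[\phi_>]\chi_0,\qquad\xi_0=S^{-1}(\eta_0-\lambda c^\dagger\chi_0).
$$

The vector $\xi_0$ has $S\le C\Lambda$. Neither $\xi_0$ nor $\chi_0$ contains particles with $k^2>\Lambda$. Equations (9) and (18) give

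$$
\|S^{1/2}(\xi-\xi_0)\|\le\frac{C\beta}{\sqrt\mu},\qquad\|c\xi_0-\chi_0\|\le\frac{C\beta\sqrt\ell}{\sqrt\mu},\qquad\|\tilde\xi-\xi\|\le\frac{C\beta}\mu .
$$

We now evaluate the four parts of $A\tilde\xi$. Errors are measured in the norm $\sqrt\mu\,\|K^{-1/2}\,\cdot\,\|$. We use $\|K^{-1/2}c^\dagger[g]\|^2\le C(\ell+1/t)$, and $\|U-1\|\le t\sigma+|u|\sqrt{2\sigma}$ on states with $S\le\sigma$.

(i) $K\xi_0$ equals $S\xi_0=\eta_0-\lambda c^\dagger\chi_0$, with error $C\Lambda$.

(ii) In $X\xi_0$, replace $Uc[g]$ in Eq. (10) by $c$. On the modes that act, $|g-1|\le t\Lambda+|u|\sqrt\Lambda$, so the error is $C\ell\sqrt\Lambda$. The result is $8\pi c^\dagger[f_0]c\xi_0$, which equals $8\pi c^\dagger[f_0]\chi_0$ with error $C\ell\beta$.

(iii) For $k^2>\Lambda$ we have $Sc_k^\dagger=c_k^\dagger(\frac32k^2+\Delta)$, where $\Delta=S-\mu-p\cdot k$. On $\chi_0$ we have $|\Delta|\le3\sqrt{\Lambda_1}|k|\ll k^2$. Hence $Kc^\dagger[\phi_>]\chi_0$ equals $c^\dagger[w\phi_>]\chi_0$, with error $C\sqrt{\Lambda_1}\|\phi_>\|_2\le C\beta$.

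(iv) In $Xc^\dagger[\phi_>]\chi_0$ we use

$$
c[g]c^\dagger[\phi_>]\chi_0=\Big(\int_kg\phi_>\Big)\chi_0-c^\dagger[\phi_>]c[g]\chi_0 .
$$

The last vector has norm at most $C\Lambda^{-1/2}\Lambda_1^{1/2}\|\chi_0\|$ and contributes an error $C\beta\sqrt\ell$. In the first term $|\int_kg\phi_>|\le C(\ell+t^{-1/2})$. Replacing $U$ by $1$ there costs $C\ell^{3/2}\sqrt{\Lambda_1}$ and leaves $c^\dagger[V\phi_>]\chi_0$.

Parts (iii) and (iv) carry the factor $-\lambda$. Their sum with (i) and (ii) is $\eta_0+c^\dagger[r]\chi_0$, with $r$ as in Eq. (17). This differs from $\eta$ by an error $C(\beta^2+\Lambda\sqrt\ell)$. Thus

$$
\|K^{-1/2}(A\tilde\xi-\eta)\|\le C\ell\beta/\sqrt\mu .
$$

Equation (15) now gives $\|\tilde\xi-A^{-1}\eta\|\le C\ell\beta/\mu$, which proves Eq. (8).

It remains to return to $H$. We have $J^\dagger J=\partial_\nu A=(1+S)^{-1}+\partial_\nu X$. The derivative inserts a factor $-t$ in Eq. (10), so

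$$
\|J\|\le C,\qquad\|(J^\dagger J-1)K^{-1/2}\|\le C\sqrt\ell .
$$

Write $G_H=(H+\omega)^{-1}$ and $G_B=(B+\nu)^{-1}$. We have $\|R\|\le1$ and $\|JA^{-1}J^\dagger\|=\|A^{-1/2}J^\dagger JA^{-1/2}\|$. Equations (3), (8) and (15) therefore give

$$
\big|\,\|G_H\|-\|G_B\|\,\big|+\|G_HJ-JG_B\|\le C\delta/\mu .
$$

Let $E_B\in[0,\lambda\mu/4\pi]$ be the bottom of the spectrum of $B$, minimized over $P$. The first estimate yields

$$
E=-1-\mu+E_B+O(\delta\mu).\tag{19}
$$

For the propagator, take $F(x)=x/(1-\sigma x)$ with $\sigma=\omega+E-z$, so that $F(G_H)=(H-E+z)^{-1}$. Then

$$
F(G_H)J-JF(G_B)=(1-\sigma G_H)^{-1}(G_HJ-JG_B)(1-\sigma G_B)^{-1}.
$$

For $C\delta\mu\le z\le\mu$, both inverses have norm $O(\mu/z)$. For $P^2\le2\mu$ we also have $\|\Phi_P-J\Omega\|\le C\mu$ and $\|(J^\dagger J-1)\Omega\|\le C\sqrt{\ell\mu}$. Together with Eq. (19), this gives

$$
\mathcal D(P,z)=\langle\Omega,(B-E_B+z)^{-1}\Omega\rangle+O(\delta\mu/z^2).\tag{20}
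$$

At the largest allowed cutoff, $\delta=\ell\,(\epsilon_F/\epsilon_b)^{1/8}$. The internal structure of the dimer thus enters only through $a_{ad}$ and through power corrections.

## IV. Polaron parameters to all orders

We now rescale $B$ so that $\mu=1$, and take $\ell^{12}\le\Gamma\le\ell^M$ with $M$ fixed. The symbol $\lesssim$ means an inequality up to a factor $C(\ln\Gamma)^C$, where $C$ may depend on the order considered.

Remove from $c$ the modes with $|\varepsilon_k|<\Gamma^{-2}$. This changes $B$ by $O(\Gamma^{-1/2})$ in norm, which is absorbed by the errors in Eqs. (19) and (20). On the remaining modes $\int_k|\varepsilon_k|^{-1}\lesssim1$, and

$$
B=T+\lambda n_0+\lambda W,\qquad n_0=(1-\Gamma^{-2})/4\pi,\qquad\|W\|\le C\Gamma .
$$

Here $W$ is normal ordered in particles and holes.

There is no gap, so ordinary perturbation theory does not apply. Asymptotic expansions without a gap were obtained for spin-boson models in Ref. [15]. We instead bound the renormalized series for the whole resolvent in operator norm.

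### A. Skeleton diagrams

Expand $(B-\mathcal E+z)^{-1}=\sum_n\lambda^n\mathcal R_n$ as a formal series, where $\mathcal E=\lambda n_0+\sum_{n\ge2}\lambda^n\mathcal E_n$. Wick's theorem and Eq. (2) turn each term into diagrams, as in Ref. [16].

A diagram is a row of two-legged vertices. A leg is either contracted or external. External creation legs run to the left, and external annihilation legs run to the right. Each propagator is evaluated at the energy

$$
h_i=h+\sum|\varepsilon_k|,\qquad h=H_f+z,
$$

where the sum runs over the lines passing over it. Its momentum $p_i$ is $p$ shifted by the momenta of those lines.

Call a block of consecutive vertices an insertion if all its legs are contracted inside the block. Maximal insertions are disjoint. Summing them leaves skeleton diagrams, which have no insertions, with the propagator

$$
G(h,p)=\big[\tau+\Sigma(h,p)-\Sigma(0,0)\big]^{-1},\qquad\tau=h+p^2/2 .
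$$

The self-energy $\Sigma$ is the sum of the closed skeletons with propagators $G$. A closed skeleton has no external legs and no insertion other than the whole diagram. We have chosen $\mathcal E_n=\Sigma_n(0,0)$. These relations determine the coefficients $\Sigma_n$ and $G_n$ recursively, and they depend on $p$ only through $|p|$.

The estimates rest on a counting argument. Give each of the $2n$ legs of an $n$-vertex skeleton the energy $x=h+|\varepsilon_k|$ of its line. Arrange these energies, and the $h_i$, in increasing order as $x_{(j)}$ and $h_{(j)}$.

Choose $j$ propagators. Each of the $j-1$ blocks between them has an even, nonzero number of legs that are not contracted inside the block. The line of each such leg passes over a chosen propagator. For a closed skeleton the same holds for the two outer blocks.

Choosing the propagators of lowest energy gives $h_{(j+1)}\ge x_{(2j)}$ for an open skeleton, and $h_{(j)}\ge x_{(2j+2)}$ for a closed one. Therefore

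$$
\prod_{i=1}^{n+1}h_i\ge z\prod_{\rm legs}x^{1/2}\quad\text{(open)},\qquad
h_{(1)}\prod_{i=1}^{n-1}h_i\ge\prod_{\rm lines}|\varepsilon_k|\quad\text{(closed)}.\tag{21}
$$

Every closed skeleton contains a hole line, for which $|\varepsilon_k|\le1$. So it also satisfies $\prod_ih_i\ge\prod_{\rm lines}|\varepsilon_k|$.

Let $\partial^\alpha$ be a derivative of weight $|\alpha|$, where $\partial_h$ has weight $1$ and $\partial_p$ has weight $\frac12$. We prove by induction on $n$ that

$$
|\Sigma_n|\lesssim1,\qquad|\partial^\alpha\Sigma_n|\lesssim1\quad(|\alpha|=1,\tfrac32),\qquad|\partial^\alpha\Sigma_n|\lesssim h^{-1/2}\quad(|\alpha|=2).\tag{22}
$$

Assume these bounds in lower orders. Then $\tilde\Sigma_j=\Sigma_j-\Sigma_j(0,0)$ obeys $|\tilde\Sigma_j|\lesssim\tau$ and $|\nabla_p\tilde\Sigma_j|\lesssim|p|$, because it is even in $p$. Each $G_j$ is a sum of products $\tau^{-1}\prod(\tilde\Sigma/\tau)$. Hence

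$$
|\partial^\alpha G_j|\lesssim\tau^{-1-|\alpha|}\quad(|\alpha|\le1),\qquad
|\partial^\alpha G_j|\lesssim h^{-1/2-|\alpha|}\big(1+\tau^{-1/2}\big)\quad(\tfrac12\le|\alpha|\le2).\tag{23}
$$

Now differentiate a closed skeleton. For weights $0$ and $1$, Eqs. (21) and (23) bound the integrand by $\prod|\varepsilon_k|^{-1}$, whose integral is $\lesssim1$.

For weights $\frac32$ and $2$, apply the second bound of Eq. (23) to the propagator $i$ that carries the largest weight, and the first bound to the others. The integrand is then

$$
\lesssim h^{3/2-|\alpha|}\big(1+\tau_i^{-1/2}\big)\prod|\varepsilon_k|^{-1},\qquad\tau_i=h_i+p_i^2/2 .
$$

Integrate first over the direction $\theta$ of one line passing over $i$. With a suitable origin for $\theta$, the recoil gives $\tau_i\ge(\Gamma^{-2}+\theta^2)/C$. Thus $\int d\theta\,\tau_i^{-1/2}\le C\ln\Gamma$, and Eq. (22) follows.

By Taylor's theorem, Eq. (22) implies

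$$
\big|\tilde\Sigma_n(h,p)-h\,\partial_h\Sigma_n(0,0)-\tfrac12p^2\,\partial_{p_1}^2\Sigma_n(0,0)\big|\lesssim\tau^{3/2}.\tag{24}
$$

### B. The resolvent

Integrate the internal lines of an open skeleton. By Eqs. (21) and (23), the function of $H_f$ and $p$ that stands between its external operators is

$$
\lesssim z^{-1}\prod_{\rm external}(H_f+|\varepsilon_k|)^{-1/2}.
$$

Apply the Schwarz inequality with weight $|\varepsilon_k|$ to the $s$ external legs on one side. This produces $(\int_k|\varepsilon_k|^{-1})^s\lesssim1$ times the expectation of

$$
s!\sum_{|I|=s}\ \prod_{i\in I}\frac{|\varepsilon_i|}{H_{I^c}+|\varepsilon_i|}.
$$

The sum runs over sets $I$ of excitations present in the state, and $H_{I^c}$ is the energy of the other excitations.

Let $\bar H$ be the total energy of all but the $s$ most energetic excitations. Then $H_{I^c}\ge\bar H$ and $\sum_i|\varepsilon_i|/(\bar H+|\varepsilon_i|)\le s+1$. The displayed expression is therefore at most $(s+1)^s$, however many excitations there are. We conclude that, for all $z>0$ and all $P$,

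$$
\|\mathcal R_n\|\lesssim1/z,\qquad\langle\Omega,\mathcal R_n\Omega\rangle=G_n(z,P).\tag{25}
$$

Truncate both $\mathcal R$ and $\mathcal E$ at an order $N'\ge2M+1$. Then

$$
\big\|(B-\mathcal E^{(N')}+z)\mathcal R^{(N')}-1\big\|\lesssim\lambda^{N'+1}\Gamma/z .
$$

For every $z\ge1/\Gamma$ the right side is small. The self-adjoint operator $B-\mathcal E^{(N')}+z$ is thus invertible, and its inverse equals $\mathcal R^{(N')}+o(\Gamma^{-1}z^{-2})$. In particular $E_B\ge\mathcal E^{(N')}-1/\Gamma$.

At $P=0$ and $z=1/\Gamma$, the expectation of this inverse in $\Omega$ is $\Gamma[1+o(1)]$. Hence $E_B\le\mathcal E^{(N')}+1/\Gamma$ as well.

Finally, substitute $\lambda=6\pi/(\ell-\ln\Gamma)$ into the three series

$$
\mathcal E,\qquad Z=\frac1{1+\partial_h\Sigma(0,0)},\qquad\frac{2m}{m^*}=\frac{1+\partial_{p_1}^2\Sigma(0,0)}{1+\partial_h\Sigma(0,0)},\tag{26}
$$

and expand in $1/\ell$. Call the coefficients $e_n(\Gamma)$, $Z_n(\Gamma)$ and $\rho_n(\Gamma)$. They are all $\lesssim1$.

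By Eqs. (19), (20) and (22)–(25), the statements (5) and (6) hold with these coefficients, up to a change in the errors. In place of $\ell^{-N-1}$ we have

$$
\ell^{-N-1}(\ln\Gamma)^C+\delta\quad\text{in Eq. (5)},\qquad\ell^{-N-1}(\ln\Gamma)^C+\delta/z^2\quad\text{in Eq. (6)}.\tag{27}
$$

### C. Removing the cutoff

The exact $E$ and $\mathcal D$ do not depend on $\Gamma$, and this forces the coefficients to converge.

Fix $N$ and $M\ge30N+12$. For large $\Gamma$ set $\ell_0=\Gamma^{1/M}$, and take any $\Gamma'\in[\Gamma,2\Gamma]$. Apply Eq. (27) with both cutoffs at the $N$ couplings $\ell=2\ell_0,\dots,(N+1)\ell_0$. For the propagator use $z=\ell^{-2N}$ with $P^2=0$ and $P^2=2z$, which determines $Z$ and $m^*$ separately.

All errors are then $\lesssim\ell_0^{-N-1}$. For each of the three quantities, the two polynomials in $1/\ell$ agree to this accuracy at $N$ points. Inverting the Vandermonde matrix gives

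$$
|e_n(\Gamma)-e_n(\Gamma')|\lesssim\Gamma^{-(N+1-n)/M}\qquad(n\le N),
$$

and the same bound for $Z_n$ and $\rho_n$.

Summing over successive doublings of $\Gamma$ shows that the limits $e_n$, $Z_n$ and $\rho_n$ exist, with the same rate of convergence.

Now choose $\Gamma=\ell^M$, with $M$ so large that $\delta/z^2$ is negligible in the desired range of $z$. Equation (27) gives Eqs. (5) and (6) with an extra power of $\ln\ell$ in the error. Using the result at order $N+1$ removes this factor and completes the proof.

### D. The lowest orders

The first-order term gives $e_1=6\pi/4\pi=\frac32$. At second order only one particle-hole pair contributes. Set $D=k^2-q^2+|k-q|^2/2$, with $q<1<k$. As $\Gamma\to\infty$, Eq. (26) gives

$$
e_2=\lim\Big[\tfrac32\ln\Gamma-36\pi^2\int_q\int_{k^2<\Gamma}\frac1D\Big],\quad
Z_2=-36\pi^2\int_q\int_k\frac1{D^2},\quad
\rho_2=-36\pi^2\int_q\int_k\frac{|k-q|^2}{D^3}.
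$$

Let $x=q^2/k^2$ and $Q=(1-x)(9-x)$. The angular averages of the three integrands are

$$
\frac2{k^2\sqrt Q},\qquad\frac1{k^4}\frac d{dx}\frac{x+3}{2\sqrt Q},\qquad\frac1{k^4}\frac d{dx}\frac{8x}{(9-x)\sqrt Q}.
$$

The measure $36\pi^2\int_q\int_k$ becomes $\frac94\int_0^1dx\int k^2\,d(k^2)$, with $1<k^2<\min(\Gamma,1/x)$. We integrate over $k^2$, integrate by parts in the last two cases, and use

$$
\int_0^1\frac{dx}{\sqrt Q}=\ln2,\qquad\int_0^1\Big(\frac3{\sqrt Q}-1\Big)\frac{dx}x=\ln\frac92,\qquad\int_0^1\frac{dx}{(9-x)\sqrt Q}=\frac1{12}.
$$

This gives Eq. (7), and hence Eq. (1).

The limits $-\epsilon_b-\epsilon_F$ and $2m$ found in Ref. [3] are therefore exact, but the approach to them is different. The energy correction is logarithmic rather than a power of $\epsilon_F/\epsilon_b$. The mass correction is also logarithmic, and it has the opposite sign: the dimer drags particle-hole pairs and is heavier than two atoms.

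## V. Conclusion

We have shown that a strongly bound 2D Fermi-polaron is equivalent to a repulsive point impurity of twice the mass, up to a power of $\epsilon_F/\epsilon_b$. Its energy, effective mass and residue have complete asymptotic expansions in $1/\ell$. The coefficients are limits of finitely many explicit diagrams, and the only few-body input is $a_{ad}$.

The results concern equal masses, the infinite system and strong binding. The mass and the residue are defined through the propagator, at an energy resolution of $\epsilon_F$ times an arbitrary inverse power of $\ell$. We do not prove that an exact pole exists at zero resolution or that the series converge. We also leave aside intermediate couplings and the polaron-to-molecule transition.
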